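# The commutative elliptic algebra of type $\widehat{sl_h}$: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathcal E=\mathbb C/\Gamma$ be an elliptic curve, let $\tau\in\mathbb C$, and let $\Delta$ be the root system of $\widehat{sl_h}$, $h\ge2$, with minimal imaginary root $\delta$. Odesskii and Feigin [1] attach to these data an algebra $Q=Q_{0,\Delta,c}(\mathcal E,\tau)$, $c\in\Gamma$. We take as the main theorem of [1] the result announced there first, Proposition 12. It says that $Q$ is a commutative polynomial algebra with $h$ generators in each degree $\alpha\delta$, $\alpha\ge1$, except that for $h=2$ there is only one generator of degree $\delta$.

We prove this, with explicit generators, for all $h\ge 2$ and every $\tau$ of infinite order in $\mathcal E$. In [1] it is asserted for every $\tau$, but **in that generality it is false**. At a point of order four $Q$ is too large for all $h>2$, and it need not be commutative. For every $\tau$ we prove that the explicit elements of [1] commute and that $Q$ contains a commutative subalgebra with the asserted Hilbert function. We do not determine the points of finite order at which $Q$ itself is polynomial.

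In [1] the commutation relations are left to a direct calculation and the dimensions are stated without proof. The commutation relations amount to a theta function identity, studied in [2], [3] and proved in [4, Appendix A] by an analysis of poles and iterated residues (see [5] for type $D$). That identity does not give the size of $Q$. Structure theorems were proved for one group of variables in [6], and for trigonometric analogues with generic parameters in [8], [9]. They use the Gordon filtration, in which all variables are specialized to a collection of strings; [9] also uses induction on the rank through a fusion homomorphism. We know of no published proof of the whole elliptic statement.

Our two kinds of specialization, and the plan of matching an upper bound with independent monomials, come from [6]–[8]. The case $r=2$ of Proposition 3 is the counterpart of the iterated residue in [3], [4]. There are two simplifications. First, we remove one string at a time, so that no zeros between pairs of strings have to be counted. Second, one telescoping formula gives both independence and commutativity: the dimension count replaces the analysis of poles, and no induction on the rank is needed. Only elementary facts about theta functions in one variable are assumed.

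In **§1** we give the definitions. In **§2** we bound the dimensions, and in **§3** we construct a basis. In **§4** we prove commutativity and the main theorem (Proposition 6). Points of finite order are treated in **§5**.

## §1. Algebra $Q$ and elements $K_{\alpha,j}$.

**1.1. Notations.** Let $\Gamma=\mathbb Z+\mathbb Z\eta$, $\operatorname{Im}\eta>0$, and $e(z)=\exp(2\pi\sqrt{-1}\,z)$. We use the odd theta function $\vartheta(z)=e(-z/2)\theta(z)$, where $\theta$ is as in [1]. Its zeros are simple and form $\Gamma$, and
$$\vartheta(z+1)=-\vartheta(z),\qquad \vartheta(z+\eta)=-e(-z-\eta/2)\vartheta(z).$$

The simple roots $\delta_i$ are indexed by *colours* $i\in\mathbb Z/h$, and $\delta=\sum\delta_i$. The Cartan matrix $C=((\delta_i,\delta_j))$ acts by $(Cz)_i=2z_i-z_{i-1}-z_{i+1}$. Put $U=\{u\in\mathbb C^h:\sum u_i=0\}$, and let $\mathbf k$ be the field of meromorphic functions on $U$.

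A function of degree $l=\sum l_i\delta_i$ has $l_i$ variables $x_{a,i}$ of colour $i$ and is symmetric in the variables of each colour. For variables $x,y$ of colours $i,j$ we write $c_{xy}=(\delta_i,\delta_j)$.

**1.2. Algebra $Q$.** The space $Q_l$ consists of the meromorphic functions $f(x;u)$ of degree $l$, with $u\in U$, that satisfy the following conditions.

1. The product $f^0$ of $f$ and the factors $\vartheta(x-y)$, one for each pair of variables of adjacent colours, is holomorphic in $x$.
2. Shifting a variable of colour $i$ by $1$ or $\eta$ multiplies $f$ by $1$ or $e(-u_i+(\delta_i,l)\tau)$, respectively.
3. Let $y$ be a variable of colour $i\pm1$. For $h>2$, $f^0$ vanishes when two variables of colour $i$ equal $y-\tau$, $y+\tau$. For $h=2$, it vanishes when three of them equal $y-2\tau$, $y$, $y+2\tau$.
4. $f$ is invariant under simultaneous translation of all the $x_{a,i}$.

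Condition 3 is imposed on $f^0$ because for $h=2$ its subspace lies in the polar divisor. As in the proof in [1], we have taken $c=0$. The case $c=m+m'\eta$ is identified with this one by multiplying by $e(m'\sum_a x_{a,0})$ and replacing $u_0$ by $u_0-c$; condition 4 is understood after this identification.

We need the product of $Q=\bigoplus Q_l$ only in degrees divisible by $\delta$. There the shifts of $u$ in [1, (2)] disappear, and
$$f_1*\dots*f_r=\sum\ \prod_{s=1}^r f_s(X_s)\prod_{s(x)<s(y)}\frac{\vartheta(x-y-c_{xy}\tau)}{\vartheta(x-y)}. \tag{1}$$
The sum is over all divisions of the variables into parts $X_1,\dots,X_r$ of the degrees of $f_1,\dots,f_r$, and $s(x)$ is the number of the part containing $x$.

**1.3. Spaces $A_l(u)$.** Until §5, $\tau$ has infinite order unless we say otherwise. Put $\sigma=\tau$ for $h>2$ and $\sigma=2\tau$ for $h=2$. Let
$$D=\prod_{i}\prod_{a,b}\vartheta(x_{a,i}-x_{b,i+1}).$$
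For fixed $u\in\mathbb C^h$, let $A_l(u)$ be the space of functions $f(x)$ of degree $l$ that have multipliers $1$ and $e(-u_i)$ in each variable of colour $i$, and whose *numerator* $Df$ is entire and satisfies the following conditions.

**(W1)** If $y$ has colour $i$ and $x,x'$ have colour $i\pm1$, then $Df=0$ at $x=y\pm\sigma$, $x'=x\mp2\tau$.

**(W2)** (Only for $h=2$.) If $y$ has colour $i$ and two variables of the other colour equal $y-2\tau$, $y+2\tau$, then $Df$ vanishes to second order at $w=y$ in any third variable $w$ of that colour.

Put $u_i'=u_i-(\delta_i,l)\tau$. For $h>2$ and fixed $u$, conditions 1–3 define exactly $A_l(u')$. For $h=2$ we have $Df=\pm f^0\prod_{a,b}\vartheta(x_{a,0}-x_{b,1})$. So in this case they define the subspace of $A_l(u')$ on which $Df$ vanishes at $x_{1,0}=x_{1,1}$.

**1.4. Elements $K_{\alpha,j}$.** Choose a basis $\chi_1,\dots,\chi_h$ of the entire functions of $t$ with the same multipliers as $\vartheta(t)^h$. For $u\in U$ define $v\in U$ by $v_i-v_{i-1}=u_i$, and define entire functions $g_j$ by
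$$\prod_i\vartheta(t+z_i-z_{i+1}+v_i)=\sum_{j=1}^h g_j(z;u)\chi_j(t),\qquad z\in\mathbb C^h. \tag{2}$$
They have three properties.

**(a)** $g_j$ has multipliers $1$ and $e(-(Cz)_i-\eta-u_i)$ in $z_i$, and is invariant under simultaneous translation of the $z_i$.

**(b)** $g_j(z+z';u)=g_j(z';u+Cz)$.

**(c)** For fixed $u$, the functions $g_1,\dots,g_h$ satisfy no nonzero homogeneous polynomial relation.

The first two are read from (2). For (c), every nonzero combination of the $\chi_j$ is proportional to $\prod\vartheta(t+p_i)$ with $\sum p_i=0$. So the map $z\mapsto(g_1:\dots:g_h)$ is onto $\mathbb P^{h-1}$.

Put
$$K_{\alpha,j}=\frac{g_j(z;u)}{D}\prod_i\prod_{1\le a\ne b\le\alpha}\vartheta(x_{a,i}-x_{b,i}-2\tau),\qquad z_i=\sum_{a=1}^\alpha x_{a,i}. \tag{3}$$
In particular $K_{0,j}=g_j(0;u)$. Up to constant factors these are the elements [1, (14)], with the sign of $\eta$ in the multiplier of $g$ chosen so that condition 2 holds. A *monomial* is a product $M=K_{\alpha_1,j_1}*\dots*K_{\alpha_r,j_r}$ with all $\alpha_s\ge1$. By (1),
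$$DM=\sum\ \prod_s g_{j_s}(z^{(s)};u)\prod\varphi(x,x')\prod\psi(x,y). \tag{4}$$
Here $z^{(s)}_i$ is the sum of the variables of colour $i$ in $X_s$. The pair $(x,x')$ runs over ordered pairs of distinct variables of the same colour, and $(x,y)$ over ordered pairs of colours $(i,i+1)$. The factors are
$$\varphi(x,x')=\begin{cases}\vartheta(x-x'-2\tau)/\vartheta(x-x'),&s(x)<s(x'),\\ \vartheta(x-x'-2\tau),&s(x)=s(x'),\\ 1,&s(x)>s(x'),\end{cases}$$
$$\psi(x,y)=\begin{cases}\vartheta(x-y+\sigma),&s(x)<s(y),\\ 1,&s(x)=s(y),\\ \vartheta(x-y+\sigma-2\tau),&s(x)>s(y).\end{cases}$$

Consider a substitution that keeps the variables of each colour distinct modulo $\Gamma$. A term of (4) survives it only if, for all such pairs,
$$x'=x+2\tau\ \Rightarrow\ s(x')>s(x), \tag{5}$$
$$y=x+\sigma\ \Rightarrow\ s(y)\le s(x),\qquad y=x+\sigma-2\tau\ \Rightarrow\ s(y)\ge s(x). \tag{6}$$

**Proposition 1.** *For $u\in U$, every monomial of degree $n\delta$ lies in $A_{n\delta}(u)$ and satisfies condition 4.*

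**Proof.** Shift a variable $x$ of colour $i$ in (3) by $\eta$. Then $D$ is multiplied by $e(-2\alpha x+z_{i-1}+z_{i+1}-\alpha\eta)$, and the numerator by the same factor times $e(-u_i)$. Both have period $1$. The last product in (1) is elliptic in each variable, because $(\delta_i,\delta)=0$. So $M$ has the required multipliers. Condition 4 follows from (a).

The sum (4) has at most simple poles at $x=x'$. It is symmetric in $x,x'$, so it has none. On the subspaces (W1), the two inequalities (6) contradict (5), so every term vanishes.

For (W2) put $x_\pm=y\pm2\tau$. By (6), a surviving term has $s(x_+)\le s(y)\le s(x_-)$. At $w=y$,

- $\varphi(w,x_-)$ vanishes if $s(w)\le s(y)$;
- $\varphi(x_+,w)$ vanishes if $s(w)\ge s(y)$;
- $\psi(w,y)\psi(y,w)$ vanishes if $s(w)\ne s(y)$.

Two of these three cases always occur. ∎

## §2. Restriction to one string. The upper bound.

A *string* is an interval $S=[a,b]$ of integers, taken up to translation by $h\mathbb Z$. Its degree is $\sum_{k\in S}\delta_k$. It is *closed* if $h$ divides its number of elements. There are $h$ closed strings in each degree $\alpha\delta$, $\alpha\ge1$.

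The restriction $f|_S$ is obtained by substituting $x_k=y+k\sigma$ for one variable of colour $k$, for each $k\in S$. It is a function of $y$ and the remaining variables $w$. If $f$ has too few variables, we put $f|_S=0$.

Call $u\in\mathbb C^h$ *generic* if $u(S)=\sum_{k\in S}u_k\notin\Gamma+\mathbb Z\tau$ for every string $S$ that is not closed. This property is preserved by adding elements of $(\mathbb Z\tau)^h$. In $U$ it holds outside countably many affine hyperplanes.

**Proposition 2.** *Let $u$ be generic. Then $\dim A_l(u)$ is at most the number of multisets of closed strings of total degree $l$. For $l\neq0$, an element of $A_l(u)$ that vanishes on all closed strings is zero.*

**Proof.** List the strings $S_1,S_2,\dots$ by nondecreasing length. Let $A_l^N(u)\subset A_l(u)$ consist of the functions that vanish on all strings after $S_N$. This is all of $A_l(u)$ for large $N$, and it is zero for $N=0$, $l\ne0$. Take $f\in A^N_l(u)$, and suppose that $f$ has enough variables for $S=S_N=[a,b]$.

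Let $w$ be a remaining variable, of colour $j$. Up to sign, $D|_S$ has one factor $\vartheta(w-y-k\sigma)$ for each pair $(k,\pm)$ with $k\in S$ and $k\pm1\equiv j \pmod h$. Each such pair also gives a zero $w=y+m\sigma$ of $(Df)|_S$:

- If $k\pm1\notin S$, take $m=k\pm1$. This is a zero because $f$ vanishes on longer strings.
- If $k\pm1\in S$, then (W1) gives the zero $w=x_{k\pm1}\mp2\tau$. So $m=k\mp1$ for $h>2$, and $m=k$ for $h=2$.

We check that these zeros may be counted with multiplicity. The values of $m$ of the first kind are distinct and congruent to $j$ modulo $h$. Those of the second kind are not congruent to $j$. They can repeat only for opposite signs, and only if $h=2$ or $h=4$. For $h=2$ the required double zero is (W2). For $h=4$ the two zeros come from the disjoint pairs $x_{m-2},x_{m-1}$ and $x_{m+1},x_{m+2}$. Translate the second pair by a new variable $t$. The numerator is then divisible by $\vartheta(w-y-m\sigma)\vartheta(w-y-t-m\sigma)$, and we put $t=0$.

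It follows that
$$f'(y;w)=f|_S\cdot\prod_w\prod_{(k,\pm)}\frac{\vartheta(w-y-k\sigma)}{\vartheta(w-y-m\sigma)}$$
becomes entire in $(y,w)$ after multiplication by $D(w)$. In $y$ it has period $1$ and a constant multiplier $e(-u(S)+d\tau)$, where $d\in\mathbb Z$ depends only on $S$ and $l$. Comparing Fourier coefficients, we find that $f'=0$ unless this multiplier equals $e(p\eta)$ for an integer $p$. In that case $f'(y;w)=e(py)f'(0;w)$.

Hence $f|_S=0$ if $S$ is not closed. Applied to the least $N$ with $f\in A^N_l(u)$, this proves the second assertion.

If $S$ is closed, then $f\mapsto f'(0;\cdot)$ is a linear map
$$A^N_l(u)\to A^N_{l-\deg S}(u'),\qquad u'\in u+(\mathbb Z\tau)^h,$$
with kernel $A_l^{N-1}(u)$. Indeed, for general $y$ the function $f'(y;\cdot)$ inherits from $f$ the symmetry, (W1), (W2) and the vanishing on strings, and it is proportional to $f'(0;\cdot)$. By induction on $N$ and on the number of variables, $\dim A^N_l(u)$ is at most the number of multisets of closed strings from $S_1,\dots,S_N$ of total degree $l$. ∎

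## §3. Restriction to progressions. A basis.

Let $f$ have degree $n\delta$, and let $1\le r\le n$. For each colour $i$, substitute
$$z_i+2\tau,\quad z_i+4\tau,\quad\dots,\quad z_i+2r\tau$$
for $r$ variables of that colour in $Df$. Denote the result by $R_rf$. It is a function of $z\in\mathbb C^h$ and the remaining variables $w$. Write $K'_{\alpha,j}$ for $K_{\alpha,j}$ with $u$ replaced by $u+Cz\in U$. By (b), $K'_{0,j}=g_j(z;u)$.

**Proposition 3.** *The map $R_r$ kills every monomial with fewer than $r$ factors, and*
$$R_r(K_{\alpha_1,j_1}*\dots*K_{\alpha_r,j_r})=\Phi\cdot K'_{\alpha_1-1,j_1}*\dots*K'_{\alpha_r-1,j_r}, \tag{7}$$
*where $\Phi(z;w)\not\equiv0$ is the same for all monomials of degree $n\delta$ with $r$ factors.*

**Proof.** Fix a colour $i$ and write $p_t=z_i+2t\tau$. By (5), a surviving term of (4) has $s(p_1)<\dots<s(p_r)$. This is impossible with fewer than $r$ factors. With $r$ factors it forces $s(p_t)=t$.

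So the factors $\varphi,\psi$ between two substituted variables are the same in all surviving terms, and none is identically zero. The factors between the $p_t$ and a remaining variable $w$ telescope. For $w$ of colour $i$, $i-1$, $i+1$ respectively,
$$\prod_{t=1}^r\varphi(p_t,w)\varphi(w,p_t)=\vartheta(p_0-w)\vartheta(w-p_{r+1}),$$
$$\prod_{t=1}^r\psi(w,p_t)=\prod_{t=2}^r\vartheta(w-p_t+\sigma),\qquad \prod_{t=1}^r\psi(p_t,w)=\prod_{t=1}^{r-1}\vartheta(p_t-w+\sigma).$$
None of these depends on $s(w)$. Let $\Phi$ be the product of all these common factors and $D(w)$. By (a) and (b), what is left is the product on the right of (7), written by formula (4). ∎

Call a monomial *ordered* if its pairs $(\alpha_s,j_s)$ are lexicographically nondecreasing.

**Proposition 4.** *Let $u\in U$ and $n\ge1$. Let $f$ be a nontrivial linear combination of ordered monomials of degree $n\delta$, and let $r$ be the largest number of factors that occurs in it. Then $R_rf\ne0$. In particular, the ordered monomials are linearly independent. For generic $u$ they form a basis of $A_{n\delta}(u)$.*

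**Proof.** We use induction on $n$. By Proposition 3,
$$R_rf=\Phi\sum_{M'}P_{M'}\bigl(g_1(z;u),\dots,g_h(z;u)\bigr)\,M',$$
where $M'$ runs over the ordered monomials of degree $(n-r)\delta$ in the $K'$ (only $M'=1$ if $n=r$). The polynomial $P_{M'}$ records the factors with $\alpha_s=1$. It is homogeneous, of degree $r$ minus the number of factors of $M'$.

An ordered monomial is recovered from $M'$ and its factors with $\alpha_s=1$, so some $P_{M'}$ is nonzero. By (c), its value is nonzero for general $z$. The $M'$ are independent for every $z$ by induction. Hence $R_rf\ne0$.

The number of ordered monomials equals the bound of Proposition 2. Together with Proposition 1, this gives the last assertion. ∎

## §4. Commutativity. Structure of the algebra $Q$.

**Proposition 5.** *For every $\tau\in\mathbb C$ and $u\in U$, the elements $K_{\alpha,j}$ commute.*

**Proof.** By continuity we may assume that $\tau$ has infinite order. Put $f=[K_{\alpha,j},K_{\beta,j'}]$. We use induction on $n=\alpha+\beta$, for all $u$ at once. The case $\alpha\beta=0$ is trivial. In the inductive step we may, again by continuity, take $u$ generic.

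Proposition 3 gives $R_rf=0$ for $r>2$, and
$$R_2f=\Phi\,[K'_{\alpha-1,j},K'_{\beta-1,j'}]=0$$
by induction. So, by Proposition 4, the expansion of $f$ in ordered monomials contains only monomials with one factor: $f=\sum_m b_mK_{n,m}$.

Restrict $f$ to a closed string $S=[a,a+nh-1]$. By (6), only one term of $K_{\alpha,j}*K_{\beta,j'}$ can survive, the one in which the second factor takes the first $\beta h$ variables. By translation invariance it equals
$$K_{\alpha,j}\big|_{[a,a+\alpha h-1]}\cdot K_{\beta,j'}\big|_{[a,a+\beta h-1]}\cdot\prod_{p=1}^{\alpha h}\prod_{q=1}^{\beta h}\zeta(p+q-1),\qquad \zeta(d)=\frac{\vartheta(d\sigma-(\delta_d,\delta_0)\tau)}{\vartheta(d\sigma)}.$$
This is symmetric in the two factors, so $f|_S=0$.

The theta factors of (3) do not vanish on $S$, since $dh\sigma-2\tau\notin\Gamma$ for $d\in\mathbb Z$. Therefore $\sum b_mg_m$ vanishes at the point $z_k=kn\sigma$, $a\le k<a+h$, for each $a$. This means that $\sum b_mK_{1,m}$ vanishes on all closed strings for the parameter $n\tau$. The space $A_\delta(u)$ does not depend on $\tau$, and $u$ is generic for $n\tau$ as well. By Proposition 2, $\sum b_mK_{1,m}=0$. Thus all $b_m=0$. ∎

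**Proposition 6 (main theorem).** *Let $\tau$ have infinite order in $\mathcal E$. Then $Q$ is a commutative polynomial algebra over $\mathbf k$. For $h>2$ it is freely generated by the $K_{\alpha,j}$, $\alpha\ge1$, $1\le j\le h$. For $h=2$ it is freely generated by*
$$\sum_{m=0}^{\alpha}\frac{(-T)^{*m}}{m!}*K_{\alpha-m,j},\qquad \alpha\ge1,\quad j=1,2,\quad(\alpha,j)\ne(1,1), \tag{8}$$
*where $T=K_{1,1}/g_1(0;u)$.*

**Proof.** Let $A_l$ be the $\mathbf k$-space of meromorphic functions $f(x;u)$, $u\in U$, that lie in $A_l(u')$ for general $u$, with $u'$ as in 1.3. Functions that are independent over $\mathbf k$ remain independent at a suitable generic $u$, because some determinant of their values is a nonzero element of $\mathbf k$. So $\dim_{\mathbf k}A_l$ obeys the bound of Proposition 2. In particular, $A_l=0$ unless $l\in\mathbb Z\delta$.

By Propositions 1, 4 and 5, $A=\bigoplus A_l$ is the polynomial algebra over $\mathbf k$ on the $K_{\alpha,j}$, $\alpha\ge1$, and all its elements satisfy condition 4. For $h>2$ we have $Q=A$, and the proof is complete.

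Let $h=2$. Define a derivation of $A$ over $\mathbf k$ by $\partial K_{\alpha,j}=K_{\alpha-1,j}$. In (4), set one variable of each colour equal to $p$. By (6), they lie in the same part in every surviving term. Their factors with a remaining variable $w$ give
$$\varphi(p,w)\varphi(w,p)\psi(p,w)\psi(w,p)=\vartheta(p-w-2\tau)\vartheta(w-p-2\tau)$$
for every value of $s(w)$. Summing over the part that contains them and using (a), we obtain
$$(Df)\big|_{x_{1,0}=x_{1,1}=p}=D(w)\,\partial f\cdot\prod_w\vartheta(p-w-2\tau)\vartheta(w-p-2\tau)$$
for monomials, and hence for all $f\in A$ of positive degree. By 1.3, $Q=\ker\partial$.

By (b) and (c), $g_1(0;u)\not\equiv0$. So $T$ is defined, and $\partial T=1$. Consider the standard Dixmier map $\pi(f)=\sum_m(-T)^{*m}*\partial^mf/m!$. It is a homomorphism by the Leibniz rule. It satisfies $\partial\pi=0$, it is the identity on $\ker\partial$, and
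$$\pi(T)=0,\qquad \pi(f)\equiv f \pmod T.$$
So it induces an isomorphism $A/(T)\to\ker\partial$, which sends the remaining generators to (8). ∎

**Remark.** In a fixed degree the argument uses only finitely many conditions $m\tau\notin\Gamma$. So in that degree the conclusion holds for all but finitely many $\tau\in\mathcal E$.

## §5. Case of a point of finite order.

**Proposition 7.** *For every $\tau=\tau_0$, the algebra $Q$ contains a commutative graded subalgebra with the same Hilbert function as in Proposition 6. It contains the generators listed there.*

**Proof.** The functions of degree $n\delta$ satisfying conditions 1, 2 and 4 form a $\mathbf k$-space $B_n$ that does not depend on $\tau$. It is finite-dimensional, since $f^0$ is a theta function of fixed order in each variable. As in Proposition 1, $B_m*B_n\subset B_{m+n}$, and the product is holomorphic in $\tau$.

Expand the ordered products of degree $n\delta$ of the generators of Proposition 6 in powers of $\varepsilon=\tau-\tau_0$. We get elements of $B_n[[\varepsilon]]$. They are independent over $\mathbf k((\varepsilon))$, since some determinant of their values is a nonzero function of $(\tau,u)$. Let $P_n$ be the intersection of their $\mathbf k((\varepsilon))$-span with $B_n[[\varepsilon]]$.

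The quotient $B_n[[\varepsilon]]/P_n$ is torsion-free, so the constant terms of $P_n$ form a space of dimension $\operatorname{rank}P_n$. We have $P_m*P_n\subset P_{m+n}$, and both commutativity and condition 3 hold on these spaces identically in $\varepsilon$. Now put $\varepsilon=0$. ∎

**Proposition 8.** *Let $\tau=\eta/4$. For every $h>2$,*
$$\dim_{\mathbf k}Q_{2\delta}\ge2^{h-1}h>h(h+3)/2,$$
*where the last number is the dimension asserted in [1]. For $h=7$ the algebra $Q$ is not commutative.*

**Proof.** The function $\rho(x)=\vartheta(x+\frac{1+\eta}2)/\vartheta(x+\frac\eta2)$ is even, has multipliers $1$ and $-1$, and has simple poles at $x\equiv2\tau$. For a set $J$ of colours of even size, choose $u_J\in U$ with coordinates $\pm\frac12$ on $J$ and $0$ elsewhere. Put
$$f_{J,j}=K_{2,j}(x;u+u_J)\prod_{i\in J}\rho(d_i),\qquad d_i=x_{1,i}-x_{2,i}.$$
Since $4\tau\in\Gamma$, the numerator of $K_{2,j}$ has a double zero at $d_i\equiv2\tau$. So the numerator of $f_{J,j}$ is entire and still vanishes there. Hence $f_{J,j}\in Q_{2\delta}$. These $2^{h-1}h$ functions are independent, because the $d_i$ and the sums $x_{1,i}+x_{2,i}$ are independent coordinates.

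Let $h=7$. Restrict $[K_{1,1},f_{J,1}]$ to three strings $x_{a,k}=y_a+k\tau$, where $1\le a\le3$ and $0\le k\le6$. In a surviving term of (1), $s(x_{a,k})$ is nonincreasing in $k$. So $K_{1,1}$ takes one whole string. Up to a nonzero element of $\mathbf k$, the restriction is
$$\sum_{c=1}^3\rho(y_a-y_b)^{|J|}\,G(y_a-y_b)\bigl[Z(y_c-y_a)Z(y_c-y_b)-Z(y_a-y_c)Z(y_b-y_c)\bigr]. \tag{9}$$
Here $\{a,b,c\}=\{1,2,3\}$, the function $G\not\equiv0$ does not depend on $J$, and $Z$ is the product of the factors of (1) between two strings:
$$Z(y)=\frac{\vartheta(y-2\tau)^7\,\vartheta(y+2\tau)^6\,\vartheta(y+7\tau)\,\vartheta(y-5\tau)}{\vartheta(y)\,\vartheta(y+\tau)^6\,\vartheta(y-\tau)^6\,\vartheta(y+6\tau)\,\vartheta(y-6\tau)}.$$

Suppose that (9) vanishes for $|J|=0,2,4$. The three functions $\rho(y_a-y_b)^2$ are distinct, so by the Vandermonde determinant each bracket vanishes. Then $Z(y)/Z(-y)$ is constant. But $Z$ has a pole of order $4$ at $y=\tau$ and a pole of order $6$ at $y=-\tau$, a contradiction. ∎

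**Remark.** The choice $\tau=\eta/4$ was suggested by the known insufficiency of the quantum Serre relations at $q^2=-1$.
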